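\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[A representability criterion for birational groups]{A representability criterion for groups of birational transformations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety over an algebraically closed field, other than a rational curve. We show that the group $\Bir(X)$ is homeomorphic to an ind-variety if and only if its identity component is an abelian variety. In particular it is never an ind-variety of infinite dimension, which answers a question of Fong and Urech. The proof rests on the fact that any failure of the rigidity lemma in $\Bir(X)$ produces the topological obstruction of Blanc and Furter. We give two applications in positive characteristic: Hanamura's theorem holds for all non-uniruled varieties, and $\Bir(X)$ is a Jordan group whenever $X$ is smooth, projective and not uniruled.
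\end{abstract}

\setcounter{section}{-1}
\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed and of any characteristic. Algebraic families of birational transformations of a variety $X$ define a functor and a topology on the group $\Bir(X)$ (\cite{Demazure}, \cite{Serre}). Our main theorem determines when these come from an algebraic structure (Theorem \ref{criterion}):

\smallskip
{\sl Let $X$ be a variety that is not a rational curve. Either the identity component of $\Bir(X)$ is an abelian variety, and then $\Bir(X)$ is represented by a smooth group scheme of dimension at most $\dim X$; or $\Bir(X)$ has infinite dimension and is not homeomorphic to any ind-variety.}
\smallskip

Blanc and Furter \cite{BF} proved that $\Bir(\PP^n)$, $n\geq 2$, is not homeomorphic to an ind-variety. They did so by exhibiting a closed surface in it with an \emph{attractive point}, a point lying on every infinite closed subset (see \cite{Blanc} for a survey). Fong and Urech \cite{FU} have extended this to $Y\times\PP^1$, with $Y$ smooth and projective of positive dimension. At the other extreme, $\Bir(X)$ has finite dimension if $X$ is not uniruled and $\operatorname{char}k=0$, by a theorem of Hanamura (\cite{Hanamura}; see \cite[Prop. 2.4]{FU}). In \cite{FU} it is asked whether there is any variety $X$ for which $\Bir(X)$ is homeomorphic to an ind-variety of infinite dimension, and the question is settled for surfaces in characteristic zero. The uniruled varieties that are not ruled, such as smooth complex cubic threefolds, remained open, and so did the non-ruled varieties in positive characteristic. Our theorem gives a negative answer in all dimensions and characteristics.

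The known attractive points are given by explicit formulas, and no such formulas are available on a general non-ruled variety. We use two ingredients instead. The first is a completeness property: if $X$ is not ruled, a family of birational transformations parametrized by a smooth curve extends to the completion of the curve (Proposition \ref{extension}). This is a form of the theorem of Matsusaka and Mumford \cite{MM}. We deduce it from the ruled residue theorem, so that $X$ need not have a smooth model.

The second ingredient is that a non-constant family over a projective surface which is constant on an ample divisor gives an attractive point (Lemma \ref{attractive}). In the absence of attractive points, therefore, the rigidity lemma holds in $\Bir(X)$. Applied to commutators, it shows that the identity component is commutative. Applied to pencils of divisors on a curve, it shows that every curve in that component factors through its Jacobian. The use of rigidity and of Jacobians is classical in the theory of algebraic groups. The device of testing an identity on curves through the origin, completed so that the rigidity lemma applies, is found in \cite[proof of Prop. 8.2]{SSS}.

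There are two applications to positive characteristic. The first is Hanamura's theorem in any characteristic: if $X$ is not uniruled, the identity component of $\Bir(X)$ is an abelian variety (Theorem \ref{nonuniruled}). No resolution of singularities is needed. The second concerns finite subgroups. Prokhorov and Shramov \cite[Thm. 1.8]{PS} proved, by means of the minimal model program, that $\Bir(X)$ is Jordan for non-uniruled $X$ in characteristic zero. Chen and Shramov \cite{CS} treated surfaces in characteristic $p$, and raised the problem for non-uniruled varieties of higher dimension \cite[Question 14.1]{CS}; for biregular automorphisms see \cite{Hu}. We prove that $\Bir(X)$ is Jordan for every smooth projective $X$ with pseudo-effective canonical class (Corollary \ref{jordan}). This covers all smooth projective non-uniruled varieties and all non-uniruled threefolds. We do not settle that problem for varieties of dimension at least four without a known smooth projective model.

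Sections 1 and 2 collect definitions and facts that are known or standard. The criterion is proved in Sections 3 to 5, and the applications in Sections 6 and 7.

\section{Notations and definitions}\label{notations}

A \emph{variety} is an integral separated scheme of finite type over $k$. Points are closed unless we say otherwise. We fix a variety $X$ of dimension $n\geq 1$. It is \emph{ruled} if it is birational to some $Y\times \PP^1$, and \emph{uniruled} if it is rationally dominated by some $Y\times\PP^1$ with $\dim Y=n-1$.

$\bullet$ Let $T$ be a variety. A \emph{family over $T$} is a birational self-map $\theta$ of $T\times X$ over $T$ that induces an isomorphism between two open subsets, both surjecting onto $T$. Each point $t$ gives a \emph{member} $\theta_t\in\Bir(X)$, and we write $\theta\colon T\to\Bir(X)$. Two families over $T$ with the same members are equal. Families can be multiplied, inverted, pulled back along morphisms $T'\to T$, and transported along birational maps $X\dashrightarrow X'$. Thus they form a group functor $\mathbf{Bir}(X)$ on the category of varieties, which depends only on the birational class of $X$.

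$\bullet$ Let $f$ be a regular function on an open subset of $T\times X$ that meets every fibre. The set of $t$ such that $f$ vanishes identically on the fibre over $t$ is closed, because its complement is the projection of the open set $f\neq 0$. If $h\in k(X)$ and $\theta$ is a family, then $\theta^*h$ is a function of this kind, and it restricts to $\theta_t^*h$ on each fibre. Taking for $h$ the members of a system of generators of $k(X)$, we obtain:
\begin{equation}\label{closed}
\{(t,t') : \theta_t=\theta'_{t'}\}\ \text{ is closed in } T\times T'
\end{equation}
for any families $\theta$ over $T$ and $\theta'$ over $T'$.

$\bullet$ A subset of $\Bir(X)$ is \emph{closed} if its preimage under every family is closed. By \eqref{closed}, points are closed. The \emph{dimension} of $\Bir(X)$ is the supremum of $\dim T$ over all injective families $T\to\Bir(X)$. We denote by $\Bir^0(X)$ the connected component of the identity.

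$\bullet$ An \emph{ind-variety} is the union of a sequence of closed immersions of reduced separated $k$-schemes of finite type. It may be given either the inductive topology or the Zariski topology (see \cite[Def. 2.2]{FU}); our statements hold for both. A closed point $g$ of a topological space $F$ is \emph{attractive} if $F$ has an infinite proper closed subset and $g$ belongs to every infinite closed subset of $F$.

\begin{prop}[\cite{BF}, Lemma 4.2]\label{BFlemma}
No irreducible closed subset of an ind-variety has an attractive point.
\end{prop}

\section{The identity component and algebraic subgroups}

\begin{dfn}
A subgroup of $\Bir(X)$ is a \emph{connected algebraic subgroup} if it is the image of a family $\rho\colon G\to\Bir(X)$, where $G$ is a smooth connected algebraic group and $\rho$ is a homomorphism on points. If $G$ can be chosen to be an abelian variety, we say that the subgroup is an \emph{abelian variety}.
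\end{dfn}

We need two results of Regeta, Urech and van Santen.

\begin{prop}[\cite{RUS}, Lemma 4.2 and Prop. 6.1]\label{RUS}\
\begin{enumerate}
\item Let $X\subset\PP^N$ be closed and non-degenerate, and let $d\geq 1$. The elements of $\Bir(X)$ that can be given by $N+1$ forms of degree $d$ are the members of finitely many families.
\item If $\Bir(X)$ has finite dimension, then $\Bir^0(X)$ is a connected algebraic subgroup.
\end{enumerate}
\end{prop}

\begin{lem}\label{component}
The component $\Bir^0(X)$ consists of the elements $g$ such that $1$ and $g$ are members of the same family. It is an open normal subgroup of countable index, and the members of any family lie in a single coset.
\end{lem}

\begin{proof}
Let $B$ be the set of such elements. Using the families $(t,t')\mapsto\theta_t(\theta'_{t'})^{-1}$ and $t\mapsto h\theta_th^{-1}$, one sees that $B$ is a normal subgroup. Using $t\mapsto\theta_{t_0}^{-1}\theta_t$, one sees that every family lies in one coset of $B$. Hence any union of cosets is closed, and $B$ is open and closed. It is connected, being a union of irreducible sets that contain $1$. So $B=\Bir^0(X)$. By Proposition \ref{RUS} (1), applied to a projective model, countably many families cover $\Bir(X)$. Hence the index is countable.
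\end{proof}

\begin{lem}\label{structure}
Let $H$ be a connected algebraic subgroup, the image of $\rho\colon G\to\Bir(X)$. After replacing $G$ by a quotient, $\rho$ is injective, and the families over a variety $T$ with members in $H$ are exactly the composites of $\rho$ with morphisms $T\to G$. If $G$ is an abelian variety, this quotient has dimension at most $n$.
\end{lem}

\begin{proof}
By Weil's regularization theorem (\cite{Weil}, \cite[Thm. 1]{Rosenlicht}), we may replace $X$ by a birational variety on which $G$ acts regularly. We divide $G$ by the scheme-theoretic kernel of the action.

Let $\theta$ be a family over $T$ with members in $H$, and let $t_0\in T$. The points $x$ such that $\theta$ is defined at $(t_0,x)$ form a dense open subset of $X$. The intersection of their stabilizer subschemes acts trivially on $X$, so it is trivial. By noetherianity, the same holds for finitely many of them, say $x_1,\dots,x_m$. The orbit map $G\to X^m$, $g\mapsto(gx_i)_i$, is then an immersion. Near $t_0$, the map $t\mapsto(\theta_t(x_i))_i$ is a morphism into $X^m$ whose points lie in this orbit. Since $T$ is reduced, it factors through $G$. Thus $t\mapsto\rho^{-1}(\theta_t)$ is a morphism.

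Suppose that $G$ is an abelian variety. An abelian subvariety that fixes a point $x$ acts trivially on each $\mathcal O_{X,x}/\mathfrak m_x^r$, because linear groups are affine. Hence it acts trivially on $X$, and it is zero. So the stabilizers are finite, and $\dim G\leq n$.
\end{proof}

\begin{cor}\label{represented}
If $\Bir^0(X)$ is a connected algebraic subgroup, then $\mathbf{Bir}(X)$ is represented by a smooth group scheme with countably many components.
\end{cor}

\begin{proof}
Let $G$ be as in Lemma \ref{structure}. By Lemma \ref{component}, the functor is represented by a disjoint union of copies of $G$, one for each coset. Products of these copies are again varieties, so the group law is a morphism by Yoneda's lemma.
\end{proof}

\section{Completion of families over curves}

We shall use the ruled residue theorem, due to Nagata \cite{Nagata} for discrete valuations and to Ohm \cite{Ohm} in general.

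\begin{prop}[\cite{Ohm}]\label{RRT}
Let $v$ be a valuation of a simple transcendental extension $K(t)$ of a field $K$. Let $\kappa$ be its residue field, and $\kappa_0$ that of $v|_K$. If $\kappa$ is not algebraic over $\kappa_0$, then $\kappa=L(\tau)$, with $L$ finite over $\kappa_0$ and $\tau$ transcendental over $L$.
\end{prop}

\begin{prop}\label{extension}
Assume that $X$ is not ruled. Let $C$ be a smooth curve and $C_0\subset C$ a dense open subset. Then every family over $C_0$ extends to a family over $C$.
\end{prop}

\begin{proof}
Put $K=k(X)$ and $M=k(C\times X)$. The family gives an automorphism $\theta^*$ of $M$ over $k(C)$. Let $c\in C$, let $t$ be a local parameter at $c$, and let $v_c$ be the order of vanishing along $\{c\}\times X$. Consider the discrete valuation $v=v_c\circ\theta^*$. Its restriction to $k(C)$ is $\ord_c$, and its residue field is $k$-isomorphic to $K$.

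We claim that $v$ is trivial on $K$. The subfield $k(t)$ is dense in $k(C)$ for $\ord_c$. So the closure of $K(t)$ in $M$ for $v$ is a subfield containing $K$ and $k(C)$, and it is all of $M$. Therefore $v$ and $v|_{K(t)}$ have the same residue field, which has transcendence degree $n$ over $k$. If $v|_K$ were non-trivial, its residue field would have transcendence degree at most $n-1$. By Proposition \ref{RRT} we would have $K\simeq L(\tau)$, and $X$ would be ruled. The claim follows.

Thus the centre of $v$ on $C\times X$ lies over $c$ and over the generic point of $X$. It is the generic point $\xi$ of $\{c\}\times X$. The local ring at $\xi$ is the valuation ring of $v_c$, so $v=v_c$. This says that $\theta^*$ maps that local ring onto itself, so $\theta$ is an isomorphism between two neighbourhoods of $\xi$. As this holds for every $c$, the map $\theta$ is a family over $C$.
\end{proof}

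\begin{cor}\label{curves}
If $X$ is not ruled and $g\in\Bir^0(X)$, there is a family over a smooth projective curve that has $1$ and $g$ among its members.
\end{cor}

\begin{proof}
Any two points of a variety of positive dimension lie on an irreducible curve \cite[\S 6]{Mumford}. By Lemma \ref{component}, $1$ and $g$ are therefore members of a family over a curve. Pull it back to the normalization, and apply Proposition \ref{extension}.
\end{proof}

\section{Rigidity and attractive points}

\begin{dfn}
We say that $\Bir(X)$ has the \emph{rigidity property} if every family over a smooth projective surface that is constant on the support of an ample effective divisor is constant.
\end{dfn}

\begin{lem}\label{attractive}
Let $S$ be a smooth projective surface, $V\subset S$ an open subset, and $D\subset V$ the support of an ample effective divisor of $S$. Let $\alpha$ be a non-constant family over $V$ that takes a constant value $g$ on $D$. Assume that:
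\begin{itemize}
\item[$(*)$] for every family $\beta\colon T\to\Bir(X)$, the set $\{(s,t)\in V\times T:\alpha_s=\beta_t\}$ is closed in $S\times T$.
\end{itemize}
Then $\alpha(V)$ is an irreducible closed subset of $\Bir(X)$, and $g$ is an attractive point of it.
\end{lem}

\begin{proof}
Let $Z$ be closed in $V$, with closure $\overline Z$ in $S$. For any family $\beta$, the set $\beta^{-1}(\alpha(Z))$ is the projection to $T$ of the intersection of $\overline Z\times T$ with the set in $(*)$. It is closed, since $S$ is complete. So $\alpha$ is a closed map, and $F=\alpha(V)$ is closed and irreducible.

Every closed curve of $V$ meets $D$, because its closure in $S$ does and $D\subset V$. The preimage of an infinite closed subset of $F$ contains such a curve. Hence that subset contains $g$. For the same reason, $\alpha^{-1}(h)$ is finite for every $h\neq g$.

It remains to find an infinite proper closed subset of $F$. The open set $V'=V-\alpha^{-1}(g)$ is not empty. Let $C$ be an irreducible closed curve of $V$ that meets $V'$. Then $\alpha(C)$ is closed and infinite. The closed subset $\{(c,s):\alpha_c=\alpha_s\}$ of $C\times V'$ has finite fibres over $C$, so it has dimension at most $1$ and does not surject onto $V'$. Therefore $\alpha(C)\neq F$.
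\end{proof}

\begin{prop}\label{obstruction}
Assume that no irreducible closed subset of $\Bir(X)$ has an attractive point. Then $\Bir(X)$ has the rigidity property, and $X$ is either a rational curve or not ruled.
\end{prop}

\begin{proof}
When $V=S$, condition $(*)$ holds by \eqref{closed}. So the first assertion follows from Lemma \ref{attractive}.

For the second we use the family of \cite[Example 3.1]{BF} and \cite[Example 2.10]{FU}, checking directly that no smoothness is required. Suppose that $X=Y\times\PP^1$ with $\dim Y\geq 1$. Let $z$ be the coordinate on $\PP^1$, and let $u\in k(Y)$ be non-constant. Put $S=\PP^2$ and $V=S-\{[0:1:0],[0:0:1]\}$. The formula
\[
\alpha_{[a:b:c]}(y,z)=\Big(y,\ \frac{au-b}{au-c}\,z\Big)
\]
defines a non-constant family over $V$. It equals the identity on the line $b=c$, which is contained in $V$.

Let $\beta$ be a family over $T$. One has $\alpha_{[a:b:c]}=\beta_t$ if and only if $\beta_t^*$ fixes a system of generators of $k(Y)$ and
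\[
(au-c)\,\beta_t^*z=(au-b)\,z .
\]
These conditions make sense on all of $\PP^2\times T$, and they define a closed subset by Section \ref{notations}. They cannot hold at the two omitted points, where exactly one side of the equation is zero. So $(*)$ holds, and Lemma \ref{attractive} gives an attractive point.
\end{proof}

\section{The representability criterion}

We can now state the main result.

\begin{thm}\label{criterion}
Let $X$ be a variety of dimension $n\geq 1$ that is not a rational curve. The following conditions are equivalent:
\begin{enumerate}
\item $\Bir(X)$ is homeomorphic to an ind-variety.
\item No irreducible closed subset of $\Bir(X)$ has an attractive point.
\item $X$ is not ruled and $\Bir(X)$ has the rigidity property.
\item $\Bir^0(X)$ is an abelian variety.
\item $\mathbf{Bir}(X)$ is represented by a smooth group scheme with countably many components.
\item $\Bir(X)$ has finite dimension.
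\end{enumerate}
When they hold, $\Bir(X)$ has dimension at most $n$.
\end{thm}

The essential implication is (3) $\Rightarrow$ (4). It depends on the following two lemmas, in both of which we assume (3).

\begin{lem}\label{commutative}
The group $\Bir^0(X)$ is commutative.
\end{lem}

\begin{proof}
Let $g,h\in\Bir^0(X)$. By Corollary \ref{curves}, they are members of families $\alpha$ and $\beta$ over smooth projective curves $C$ and $C'$, with $\alpha_{c_0}=\beta_{c'_0}=1$ for some points $c_0$, $c'_0$. The family
\[
C\times C'\to\Bir(X),\qquad (c,c')\mapsto\alpha_c\,\beta_{c'}\,\alpha_c^{-1}\beta_{c'}^{-1}
\]
is the identity on the ample divisor $C\times\{c'_0\}+\{c_0\}\times C'$. By the rigidity property it is the identity everywhere. So $gh=hg$.
\end{proof}

\begin{lem}\label{jacobian}
Let $C$ be a smooth projective curve with Jacobian $J$, and let $\alpha$ be a family over $C$ with $\alpha_{c_0}=1$. There is a family $\rho\colon J\to\Bir(X)$ that is a homomorphism and satisfies $\rho([c-c_0])=\alpha_c$ for all $c\in C$.
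\end{lem}

\begin{proof}
The members of $\alpha$ commute, by Lemma \ref{commutative}. So $\alpha$ extends to a homomorphism $\alpha\colon\Div(C)\to\Bir^0(X)$.

(a) \emph{This homomorphism is trivial on principal divisors.} Let $f\colon C\to\PP^1$ be a non-constant function. In characteristic $p$ we have $\operatorname{div}(f^p)=p\operatorname{div}(f)$, so we may assume that $f$ is separable. Let $d$ be its degree, and let $\pi\colon C'\to\PP^1$ be its Galois closure. There are $d$ morphisms $q_1,\dots,q_d\colon C'\to C$ over $\PP^1$, and
\[
f^*(\pi(a))=q_1(a)+\dots+q_d(a)\qquad\text{for all }a\in C'.
\]
Indeed, the two sides are the fibres of two relative effective divisors on $C'\times C$ that agree over the generic point of $C'$. Hence $\gamma_a=\alpha_{q_1(a)}\cdots\alpha_{q_d(a)}$ is a family over $C'$, and $\gamma_a=\alpha(f^*(\pi(a)))$ depends only on $\pi(a)$. The family
\[
C'\times C'\to\Bir(X),\qquad(a,b)\mapsto\gamma_a\gamma_b^{-1}
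\]
is therefore the identity on the preimage of the diagonal of $\PP^1\times\PP^1$. The diagonal is ample and $\pi\times\pi$ is finite, so this preimage supports an ample divisor. By the rigidity property, $\gamma$ is constant. Taking $a$ over $0$ and $b$ over $\infty$, we get $\alpha(\operatorname{div}f)=1$.

We thus have a homomorphism of abstract groups $\rho\colon J(k)\to\Bir^0(X)$ with $\rho([c-c_0])=\alpha_c$.

(b) \emph{The homomorphism $\rho$ is a family.} Let $m$ be the genus of $C$; we may assume $m\geq 1$. The morphism
\[
\sigma\colon C^m\to J,\qquad (c_1,\dots,c_m)\mapsto\textstyle\sum_i[c_i-c_0]
\]
is surjective, and it identifies $k(J)$ with the field of invariants of the symmetric group $\mathfrak S_m$. The composite $\rho\circ\sigma$ is the family $\alpha_{c_1}\cdots\alpha_{c_m}$. As a birational self-map of $C^m\times X$ it commutes with $\mathfrak S_m$. So it descends to a birational self-map $\theta$ of $J\times X$ over $J$.

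Over some dense open subset $J_0\subset J$, the map $\theta$ is a family. Since $\sigma$ is surjective, its member at $j\in J_0$ is $\rho(j)$. For any $a\in J(k)$, the map $j\mapsto\rho(j)=\rho(a)\rho(j-a)$ is then a family over $a+J_0$. These families agree on the overlaps, because they have the same members. The open sets $a+J_0$ cover $J$, so $\rho$ is a family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implication (1) $\Rightarrow$ (2) is Proposition \ref{BFlemma}, and (2) $\Rightarrow$ (3) is Proposition \ref{obstruction}.

(3) $\Rightarrow$ (4). Consider the subgroups of $\Bir(X)$ that are abelian varieties, each with the structure given by Lemma \ref{structure}. Their dimensions are at most $n$, so there is one, $A$, of maximal dimension. Let $A'$ be any other. Both lie in the commutative group $\Bir^0(X)$, so the product map $A\times A'\to\Bir(X)$ is a homomorphism and a family. Its image $A''$ is an abelian variety. By Lemma \ref{structure}, the inclusion $A\subset A''$ is a morphism. By maximality it is surjective, and hence $A'\subset A$. Now Corollary \ref{curves} and Lemma \ref{jacobian} show that every element of $\Bir^0(X)$ lies in some such $A'$. Thus $\Bir^0(X)=A$.

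The implication (4) $\Rightarrow$ (5) is Corollary \ref{represented}. Assume (5). Then the topology and the dimension of $\Bir(X)$ are those of the representing scheme, which is a countable disjoint union of isomorphic varieties. This gives (1) and (6). Finally, (6) $\Rightarrow$ (5) follows from Proposition \ref{RUS} (2) and Corollary \ref{represented}.

The last assertion follows from (4) and Lemma \ref{structure}.
\end{proof}

\begin{cor}\label{answer}
There is no variety $X$ such that $\Bir(X)$ is homeomorphic to an ind-variety of infinite dimension.
\end{cor}

\begin{proof}
If $X$ is a rational curve, then $\Bir(X)=\operatorname{PGL}_2$. Otherwise apply (1) $\Rightarrow$ (5) of Theorem \ref{criterion}. In both cases $\Bir(X)$ is a disjoint union of varieties of the same finite dimension.
\end{proof}

\begin{ex}
Let $\operatorname{char}k\neq 2$, and let $X$ be birational to a conic bundle over a variety $Y$ of positive dimension. Write the generic fibre as $x^2-ay^2=b$ with $a,b\in k(Y)^\times$. After rescaling $y$, we may assume that $a$ is not constant. The formula
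\[
(x,y)\mapsto\Big(\frac{(s^2+a)x+2asy}{s^2-a},\ \frac{2sx+(s^2+a)y}{s^2-a}\Big),\qquad s\in k,
\]
defines a non-constant family over the affine line. Abelian varieties contain no rational curves, so $\Bir(X)$ is not homeomorphic to an ind-variety.

This applies to smooth complex cubic threefolds, which are not ruled since they are unirational and not rational \cite{CG}. On the other hand, $\Bir(X)$ is finite for a smooth complex quartic threefold \cite{IM}. So both cases of the theorem occur among uniruled varieties that are not ruled.
\end{ex}

\begin{rem}
Condition (5) concerns reduced parameter spaces, and this is unavoidable. The families over $k[\varepsilon]/(\varepsilon^2)$ that specialize to the identity are the derivations of $k(X)$, which form a vector space of infinite dimension over $k$.
\end{rem}

\section{Non-uniruled varieties}

In characteristic zero the next theorem is due to Hanamura \cite{Hanamura}. Our proof checks the rigidity property by a simple form of Mori's bend and break argument.

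\begin{thm}\label{nonuniruled}
Let $X$ be a non-uniruled variety, in any characteristic. Then $\Bir^0(X)$ is an abelian variety of dimension at most $\dim X$, and $\mathbf{Bir}(X)$ is represented by a smooth group scheme.
\end{thm}

\begin{proof}
We may assume that $X$ is projective, with an ample divisor $H$. It is not ruled, so by Theorem \ref{criterion} it suffices to prove the rigidity property. Let $\alpha$ be a family over a smooth projective surface $S$ that is constant on the support of an ample effective divisor $D$. After a translation, this constant value is the identity.

Let $\Omega$ be an algebraic closure of $k(X)$, and let $\eta\in X(\Omega)$ be the generic point. No rational curve of $X_\Omega$ passes through $\eta$. Indeed, such a curve would spread out to a dominant map $Y\times\PP^1\to X$ that is not constant on the general $\PP^1$, and $X$ would be uniruled \cite[IV.1.3]{Kollar}.

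Evaluation at $\eta$ gives a rational map
\[
o\colon S_\Omega\dashrightarrow X_\Omega,\qquad s\mapsto\alpha_s(\eta).
\]
It is defined at every point of $S(k)$. In particular it is defined at the generic point of each component of $D_\Omega$, and it contracts that component to $\eta$. Let $\nu\colon S'\to S_\Omega$ be a composite of blow-ups of points such that $o'=o\circ\nu$ is a morphism.

The curve $\nu^{-1}(D_\Omega)$ consists of the strict transforms of the components of $D_\Omega$ and of rational curves. Each of its connected components contains one of those strict transforms. A rational curve of $S'$ that meets $o'^{-1}(\eta)$ is contracted to $\eta$. So, proceeding along chains of curves, we find that $o'$ contracts all of $\nu^{-1}(D_\Omega)$. Hence $o'^*H\cdot\nu^*D=0$. Since $o'^*H$ is nef and $(\nu^*D)^2>0$, the Hodge index theorem gives $o'^*H\equiv 0$. So $o'$ is constant, with value $\eta$. This means that $\alpha_s$ is the identity for every $s\in S(k)$.
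\end{proof}

\section{Proof of the Jordan property}

A group is \emph{Jordan} if there is a constant $J$ such that each of its finite subgroups has a normal abelian subgroup of index at most $J$. We shall deduce this property from the following structure theorem.

\begin{thm}\label{lattice}
Let $X$ be a smooth projective variety, in any characteristic, such that $K_X$ is pseudo-effective. Then $\Bir^0(X)$ is an abelian variety. Moreover there is a homomorphism $\Bir(X)\to\GL_r(\ZZ)$, with $r$ at most the Picard number of $X$, whose kernel contains $\Bir^0(X)$ as a subgroup of finite index.
\end{thm}

As in \cite{PS}, the plan is to make $\Bir(X)$ act on a lattice of divisor classes. In place of the minimal model program we use Nakayama's argument for the negative part of a pseudo-effective divisor \cite[III.1]{Nakayama}, which we reproduce in the form that we need.

Fix a projectively normal, non-degenerate embedding $X\subset\PP^N$, with hyperplane section $H$. Let $N^1(X)$ be the lattice of divisors modulo numerical equivalence $\equiv$. Let $\EE$ be the set of prime divisors of $X$ that are contracted by some element of $\Bir(X)$.

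For $\varphi\in\Bir(X)$, let $W$ be the normalization of its graph, with projections $p,q\colon W\to X$ such that $q=\varphi\circ p$. We put $\varphi_*=q_*p^*$ and $\varphi^*=p_*q^*=(\varphi^{-1})_*$. For a $\QQ$-divisor $D$ on $X$, the divisor
\[
\Delta(D)=q^*\varphi_*D-p^*D
\]
is $q$-exceptional. If $D\equiv 0$, it is also numerically trivial over $X$ via $q$, so it is zero by the negativity lemma \cite[Lemma 3.39]{KM}. Hence $\Delta(D)$ depends only on the numerical class of $D$, and $\varphi_*$ preserves numerical equivalence.

\begin{lem}\label{multiplicity}
For each $E\in\EE$ there is an $\varepsilon_E>0$ with the following property. If $D$ is an effective $\QQ$-divisor with $D\equiv K_X+\varepsilon H$ and $0<\varepsilon<\varepsilon_E$, then $\mult_ED\geq 1/2$.
\end{lem}

\begin{proof}
Let $\varphi$ contract $E$, and let $E'\subset W$ be the strict transform of $E$ under $p$. It is $q$-exceptional. Let $\delta(D)$ be the coefficient of $E'$ in $\Delta(D)$. This is a linear form on $N^1(X)_\QQ$. If $D$ is effective, so is $q^*\varphi_*D$, and therefore $\delta(D)\geq-\mult_ED$.

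Choose a canonical divisor $K_W$, and put $K=p_*K_W$ and $K'=q_*K_W$. Write
\[
K_W=p^*K+P=q^*K'+Q .
\]
Since $X$ is smooth, $P$ and $Q$ are defined by Jacobian determinants. So they are effective, and their components are exactly the exceptional divisors of $p$ and of $q$ respectively. In particular $E'$ occurs in $Q$ and not in $P$. We have $\varphi_*K=K'-q_*P$, whence
\[
\Delta(K)=P-Q-q^*q_*P\qquad\text{and}\qquad\delta(K)\leq-1 .
\]
For $D$ as in the statement we get $\mult_ED\geq-\delta(D)\geq 1-\varepsilon\,\delta(H)$. This is at least $1/2$ for small $\varepsilon$.
\end{proof}

\begin{lem}\label{notmovable}
Let $E_1,\dots,E_l\in\EE$ be distinct, and let $R=\sum r_iE_i\neq 0$ have real coefficients. Then the class of $R$ in $N^1(X)_{\mathbb R}$ is not a limit of classes of effective $\QQ$-divisors containing none of the $E_i$.
\end{lem}

\begin{proof}
Suppose that it is. Then $R\cdot H^{n-1}\geq 0$, so some coefficient is positive, say $r_1>0$. Put $\varepsilon_0=\min_i\varepsilon_{E_i}$. Let $\mathcal D$ be the set of effective $\QQ$-divisors $D$ with $D\equiv K_X+\varepsilon H$ for some rational $\varepsilon\in(0,\varepsilon_0)$. It is not empty, because $K_X$ is pseudo-effective. Let $\mu$ be the infimum of $\mult_{E_1}D$ over $\mathcal D$.

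Fix a rational number $t>0$ with $t|r_i|<1/2$ for all $i$. Choose $D\in\mathcal D$ with $\mult_{E_1}D<\mu+tr_1/2$, say $D\equiv K_X+\varepsilon H$. Choose a rational $\varepsilon'>0$ with $\varepsilon+\varepsilon'<\varepsilon_0$. Now approximate $R$ by a $\QQ$-divisor $R'=\sum r'_iE_i$, and approximate its class by that of an effective $\QQ$-divisor $M$ not containing $E_1$. If the approximations are close enough, then
\[
tr_i'<1/2\ \text{ for all }i,\qquad r'_1>r_1/2,\qquad \varepsilon'H+t(R'-M)\ \text{ is ample}.
\]
Let $L$ be an effective $\QQ$-divisor in this ample class that does not contain $E_1$. By Lemma \ref{multiplicity}, $D-tR'$ is effective. So
\[
D'=(D-tR')+tM+L\equiv K_X+(\varepsilon+\varepsilon')H
\]
belongs to $\mathcal D$. But $\mult_{E_1}D'=\mult_{E_1}D-tr'_1<\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
(a) \emph{The lattice.} By Lemma \ref{notmovable}, applied with the zero divisor, the classes of the elements of $\EE$ are linearly independent. So $\EE$ is finite. Let $\Lambda\simeq\ZZ^r$ be the quotient of $N^1(X)$ by the subgroup that they generate, modulo torsion.

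Suppose that $\varphi$ maps a prime divisor $Z$ onto a divisor $Z'$. If $\psi$ contracts $Z$, then $\psi\varphi^{-1}$ contracts $Z'$. By symmetry, $Z\in\EE$ if and only if $Z'\in\EE$. So $\Bir(X)$ acts, by strict transform, on the set of prime divisors outside $\EE$. The other components of $\varphi_*Z$ are contracted by $\varphi^{-1}$, so they belong to $\EE$. Hence $\varphi\mapsto\varphi_*$ is an action on divisors modulo $\EE$. It induces a homomorphism $\Bir(X)\to\GL(\Lambda)$. Let $\Gamma$ be its kernel.

(b) \emph{Finitely many families cover $\Gamma$.} Put $\deg\varphi=\varphi^*H\cdot H^{n-1}$. For $\varphi\in\Gamma$ we have $\varphi^*H\equiv H+R_\varphi$, where $R_\varphi$ is a rational combination of the elements of $\EE$. The linear system $q^*|H|$ has no base points, so the class of $\varphi^*H$ contains an effective divisor with no component in $\EE$.

Let $\|R_\varphi\|$ be the largest absolute value of a coefficient of $R_\varphi$. If these numbers were unbounded on $\Gamma$, a sequence of divisors $R_\varphi/\|R_\varphi\|$ with $\|R_\varphi\|\to\infty$ would converge to some $R\neq 0$. The class of $R$ would be the limit of the classes of $\varphi^*H/\|R_\varphi\|$, contradicting Lemma \ref{notmovable}. Hence there is an integer $d$ such that $\deg\varphi\leq d$ for all $\varphi\in\Gamma$.

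Let $\varphi\in\Gamma$, and let $D$ be the pull-back under $\varphi^*$ of the hyperplane section $x_0=0$. It has degree at most $d$, and it bounds the poles of the functions $(x_i/x_0)\circ\varphi$. A subvariety of $\PP^N$ of degree $e$ is set-theoretically an intersection of hypersurfaces of degree $e$. Applying this to the components of $D$, we find a form $F$ of degree $d$, not zero on $X$, whose divisor on $X$ contains $D$. The products $F\cdot((x_i/x_0)\circ\varphi)$ are sections of $\mathcal O_X(d)$, hence forms of degree $d$, and they define $\varphi$. By Proposition \ref{RUS} (1), $\Gamma$ is contained in the union of the images of finitely many families $\beta^j\colon T_j\to\Bir(X)$.

(c) \emph{Every family $\theta\colon T\to\Bir(X)$ has finite image in $\GL(\Lambda)$ after shrinking $T$.} Over a dense open subset of $T$, all the $\theta_t$ are given by forms of one degree. So $\deg\theta_t$ is bounded there. Let $H_1,\dots,H_s$ be very ample divisors spanning $N^1(X)_\QQ$, and take $m$ such that every $mH-H_i$ is very ample. Then $\theta_t^*H_i$ is effective, of degree at most $m\deg\theta_t$. Effective divisors of bounded degree have finitely many numerical classes, and the assertion follows.

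(d) \emph{Conclusion.} Let $\theta$ be an injective family over $T$. After shrinking $T$, its members lie in finitely many cosets $g_i\Gamma$. Then $T$ is covered by the projections of the finitely many closed sets
\[
\{(t,t')\in T\times T_j:\theta_t=g_i\beta^j_{t'}\}.
\]
Each of these maps injectively to $T_j$, so $\dim T\leq\max_j\dim T_j$. Thus $\Bir(X)$ has finite dimension. Since $K_X$ is pseudo-effective, $X$ is not a rational curve. By Theorem \ref{criterion}, $A=\Bir^0(X)$ is an abelian variety.

By (c), some dense open subset $A_0\subset A$ has finite image in $\GL(\Lambda)$. So does $A=A_0\cdot A_0$. The group $A(k)$ is divisible, so this image is trivial, and $A\subset\Gamma$. Finally, each family $\beta^j$ lies in a single coset of $A$ by Lemma \ref{component}. Hence $\Gamma/A$ is finite.
\end{proof}

\begin{cor}\label{jordan}
In any characteristic, $\Bir(X)$ is Jordan in each of the following cases:
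\begin{enumerate}
\item $X$ is smooth and projective, and $K_X$ is pseudo-effective.
\item $X$ is smooth, projective and not uniruled.
\item $X$ is a non-uniruled variety of dimension at most three.
\end{enumerate}
If moreover $\Bir^0(X)$ is trivial, the finite subgroups of $\Bir(X)$ have bounded order.
\end{cor}

\begin{proof}
(1) We keep the notations of the previous proof. By Minkowski's theorem, the order of the finite subgroups of $\GL_r(\ZZ)$ is bounded by a constant $M_r$. If $G\subset\Bir(X)$ is finite, then $G\cap A$ is a normal abelian subgroup of $G$, of index at most $M_r\,[\Gamma:A]$. This also proves the last assertion.

(2) A smooth projective variety whose canonical class is not pseudo-effective is uniruled. This follows from the criterion of Miyaoka and Mori \cite{MiMo} and the duality between pseudo-effective divisors and movable curves, proved in \cite{BDPP} and, in arbitrary characteristic, in \cite[Thm. 2.22]{FL}. So (1) applies.

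(3) In these dimensions $X$ is birational to a smooth projective variety \cite{CP}, so (2) applies.
\end{proof}

\begin{rem}
Case (1) includes uniruled varieties, such as unirational K3 surfaces and their products. The smoothness of $X$ is used in an essential way in Lemma \ref{multiplicity}. Theorems \ref{criterion} and \ref{nonuniruled}, by contrast, hold with no assumption on the singularities.
\end{rem}

\end{document}
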